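\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\st}{\operatorname{\mathbf{st}}}
\newcommand{\fin}{\operatorname{\mathbf{fin}}}
\newcommand{\imp}{\rightarrow}
\newcommand{\eqi}{\longleftrightarrow}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uh}{\!\upharpoonright\!}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\SPOT}{\mathbf{SPOT}}
\newcommand{\SCOT}{\mathbf{SCOT}}
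\newcommand{\BST}{\mathbf{BST}}
\newcommand{\IST}{\mathbf{IST}}
\newcommand{\HST}{\mathbf{HST}}
\newcommand{\BIT}{\mathbf{BIT}}
\newcommand{\BGT}{\mathbf{BGT}}
\newcommand{\HGT}{\mathbf{HGT}}
\newcommand{\RBGT}{\mathbf{RBGT}}
\newcommand{\AC}{\mathbf{AC}}
\newcommand{\ADC}{\mathbf{ADC}}
\newcommand{\DMC}{\mathbf{DMC}}
\newcommand{\PIT}{\mathbf{PIT}}
\newcommand{\DC}{\mathbf{DC}}
\newcommand{\SSC}{\mathbf{SSC}}
\newcommand{\Sat}{\mathbf{Sat}}
\newcommand{\SN}{\mathbf{SN}}
\newcommand{\BI}{\mathbf{BI}}
\newcommand{\axG}{\mathbf{G}}
\newcommand{\axS}{\mathbf{S}}

\begin{document}

\title{Nonstandard set theory without the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hrbacek and Katz showed that the infinitesimal Calculus can be carried out in
a conservative extension of $\ZF$. We determine how far this can be taken. We
replace the Standardization schema of Bounded Set Theory $\BST$ by a single
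axiom and delete the Axiom of Choice. The resulting theory $\BGT$ is
conservative over $\ZF$, no proper extension of it in the same language is
conservative over $\ZF$, and adding Choice gives back exactly $\BST$. It is the
only conservative extension of $\ZF$ with Transfer, Boundedness and Bounded
Idealization in which Nelson's reduction theorem holds. Over $\BGT$,
Standardization is equivalent to the Prime Ideal Theorem, and external
Dependent Choice is equivalent to Dependent Multiple Choice. We also extend
$\BGT$, conservatively over $\ZF$, by external sets and by levels of
standardness.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How much of nonstandard analysis is available without the Axiom of Choice
($\AC$)? Hrbacek and Katz~\cite{HK} proved that the Calculus with
infinitesimals is. In this paper we exhibit a nonstandard set theory that
needs no choice, cannot be strengthened without losing that property, and turns
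into the usual theory when $\AC$ is added.

\subsection{Effective theories}
Nonstandard set theories are formulated in the $\st$-$\in$-language, where
$\st(x)$ reads ``$x$ is standard.'' Following~\cite{HK}, we call such a theory
\emph{effective} if it is a conservative extension of $\ZF$.

The familiar theories are Nelson's $\IST$, its bounded variant $\BST$, and the
external theory $\HST$; see Kanovei and Reeken~\cite{KR}. They do not become
effective when $\AC$ is deleted. Hrbacek~\cite{H1} showed that what remains
still proves the Prime Ideal Theorem ($\PIT$), which says that every filter
extends to an ultrafilter.

Hrbacek and Katz therefore selected fragments of these theories. They proved
that their theory $\SPOT$ is effective, and that their theory $\SCOT$ is
conservative over $\ZF+\ADC$, where $\ADC$ is the Axiom of Dependent Choice.
Their stated aim was to make such theories as strong as possible
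(\cite{HK}, Sec.~8.4). They pursued it by adding principles one at a time, each
with its own conservativity proof. This leaves open whether the process has a
natural end. It also leaves out the main structural property of $\BST$, the
reduction of every $\st$-$\in$-statement about standard objects to an
$\in$-statement.

\subsection{Splitting Standardization}
Let $F$ be a standard filter on a set $A$; all our filters are proper. We write
$x\in\mu(F)$, and say that $x$ is in the \emph{monad} of $F$, if $x$ belongs to
every standard member of $F$.

Standardization implies that every $x\in A$ is in the monad of a standard
ultrafilter. This statement combines two assertions. The first is that there
are enough ultrafilters, and it has nothing to do with infinitesimals. The
second is that, whenever there are enough filters of some kind, their monads
cover $A$. We keep the second assertion and drop the first.

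\subsection{The theory $\BGT$}
A set $D$ of filters on $A$ is \emph{dense} if every filter on $A$ is included
in some member of $D$. The axioms of $\BGT$ are $\ZF$ (for $\in$-formulas) and
the following.

\medskip\noindent
$\mathbf{B}$ (Boundedness)\quad $\forall x\,\exists^{\st}y\,(x\in y)$.

\medskip\noindent
$\mathbf{T}$ (Transfer)\quad $\forall^{\st}x\,\phi(x)\imp\forall x\,\phi(x)$,
for $\in$-formulas $\phi$ with standard parameters.

\medskip\noindent
$\BI$ (Bounded Idealization)\quad For standard $A$ and $\in$-formulas $\phi$
with arbitrary parameters,
\[
\forall^{\st\fin}a\subseteq A\;\exists y\;\forall x\in a\;\phi(x,y)\eqi
\exists y\;\forall^{\st}x\in A\;\phi(x,y).
\]

\noindent
$\axG$ (Genericity)\quad If $A$ is standard and $D$ is a standard dense set of
filters on $A$, then
\[
\forall x\in A\;\exists^{\st}F\in D\;(x\in\mu(F)).
\]

We write $\BIT$ for $\BGT$ without $\axG$. The theory $\BST$ is
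$\BIT+\AC+\axS$, where $\axS$ is the following schema.

\medskip\noindent
$\axS$ (Standardization)\quad For $\st$-$\in$-formulas $\Phi$ with arbitrary
parameters,
\[
\forall^{\st}A\;\exists^{\st}S\;\forall^{\st}x\;
(x\in S\eqi x\in A\wedge\Phi(x)).
\]

\begin{main}\label{A}
The theory $\BGT$ is a conservative extension of $\ZF$, and $\BGT+\AC$ is
equivalent to $\BST$.
\end{main}

Our main result is that $\BGT$ cannot be improved, and that it is canonical.

\begin{main}\label{B}\
\begin{enumerate}
\item In $\BGT$ every $\st$-$\in$-formula is equivalent to one of the form
$\exists^{\st}y\,\forall^{\st}z\,\phi$, where $\phi$ is an $\in$-formula. For
standard arguments it is equivalent to an $\in$-formula.
\item No proper extension of $\BGT$ in the $\st$-$\in$-language is effective.
\item $\BGT$ is the only effective extension of $\BIT$ in this language in
which every formula has the normal form in \textup{(1)}.
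\item Let $\sigma$ be a sentence
$\forall^{\st}a\,\forall x\,\exists^{\st}y\,\forall^{\st}z\,\phi$, where $\phi$
is an $\in$-formula. Then $\BIT+\sigma$ is effective if and only if $\BGT$
proves $\sigma$.
\end{enumerate}
\end{main}

Principles asserting that standard parts exist have the form in (4). So $\BGT$
contains all of them that can be added to $\BIT$ effectively. One example is
Robinson's criterion of compactness for arbitrary topological spaces.

By (1), every nonstandard statement has an exact price in the $\in$-language.
We compute it for the principles most often used; they are stated in
Section~\ref{price}. Here $\DMC$ is the axiom of Dependent Multiple Choice, a
consequence of $\ADC$.

\begin{main}\label{C}
The equivalences in Table~\ref{tab} hold in $\BGT$.
\end{main}

\begin{table}[ht]
\begin{tabular}{|l|l|}
\hline
$\st$-$\in$-principle & $\in$-equivalent\\
\hline\hline
Standard Part over a standard set $A$ & $2^A$ is compact\\
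\hline
Dependent Choice for $\st$-$\in$-formulas & $\DMC$\\
\hline
Saturation & $\PIT$ (assuming $\ADC$)\\
\hline
Standardization & $\PIT$\\
\hline
Standard Size Choice & $\AC$\\
\hline
\end{tabular}
\medskip
\caption{Nonstandard principles and their price}\label{tab}
\end{table}

Two other styles of nonstandard analysis are covered as well. In
Section~\ref{external} we define a theory $\HGT$ with external sets, and in
Section~\ref{levels} a theory $\RBGT$ with many levels of standardness. In
$\HGT$, the statements of $\ZF$ and the axioms $\DMC$ and $\AC$ are understood
to refer to the standard sets.

\begin{main}\label{D}
The theory $\HGT$ is a conservative extension of $\ZF$. With $\DMC$ it proves
Dependent Choice for external sets, Countable Saturation and Countable
Standardization. With $\AC$ it proves all axioms of $\HST$.
\end{main}

\begin{main}\label{E}
The theory $\RBGT$ is a conservative extension of $\ZF$.
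\end{main}

\subsection{Earlier work}
The reduction algorithm is due to Nelson~\cite{N}. It was extended to all
formulas of $\BST$ by Kanovei (see~\cite{KR}, Theorem~3.2.3), and Andreev and
Hrbacek~\cite{AH} treat it in terms of ultrafilters. These arguments use
Standardization and $\AC$. The theory of monads goes back to
Luxemburg~\cite{Lu}.

The conservativity proofs in~\cite{HK} combine forcing methods of Enayat and
Spector~\cite{Sp}. Forcing with filters, which we use, is suggested
in~\cite{HK}, Sec.~8.2. Filters also underlie the intuitionistic model of
Moerdijk~\cite{M}, whose double negation sheaves were identified with sheaves
on ultrafilters by Awodey and Eliasson~\cite{AE}. The axiom $\axG$ expresses
the idea of double negation in a setting where ultrafilters may be absent.
Theorem~\ref{B} follows the pattern of Robinson's theory of model companions.
The coding in Section~\ref{external} adapts the interpretation of $\HST$ in
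$\BST$ from~\cite{KR}, Chapter~5.

Theorems~\ref{A} and~\ref{C} contain Hrbacek's theorem~\cite{H1} that $\BST$
without $\AC$ is conservative over $\ZF+\PIT$. They also contain Theorems A--D
of~\cite{HK}. As a by-product we obtain affirmative answers to those parts of
Problems (1)--(3) in~\cite{HK}, Sec.~8.1, that concern bounded theories.

\section{Theory $\BGT$ and the reduction theorem}\label{reduction}

We use two consequences of Transfer without comment. A set that is
$\in$-definable from standard parameters is standard. A true existential
$\in$-statement with standard parameters has a standard witness.

\subsection{Monads}
A \emph{base} is a nonempty set of nonempty sets in which the intersection of
any two members includes a member. Every filter is a base. For bases $F,H$ weuse the following notation.
\begin{itemize}
\item $F\le H$ means that every member of $H$ includes a member of $F$. For
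filters on the same set this says $F\supseteq H$.
\item $F\perp H$ means that some member of $F$ is disjoint from some member of
$H$. If this fails, $F\wedge H$ is the base $\{X\cap Y\mid X\in F,\ Y\in H\}$.
\item $\pi[F]$ is the base $\{\pi[X]\mid X\in F\}$, for a function $\pi$ defined
on $\bigcup F$.
\item If every member of $F$ meets $A$, then $F\uh A$ is the filter on $A$
generated by the sets $X\cap A$ with $X\in F$.
\item $x\in\mu(F)$ abbreviates $\forall^{\st}X\in F\,(x\in X)$.
\end{itemize}
Monads need not be sets; statements about them abbreviate formulas.

\begin{lemma}\label{monads}
The theory $\BIT$ proves the following, for standard bases $F,H$ and a standard
set $A$.
\begin{enumerate}
\item[(a)] If $A$ is finite, then all its elements are standard.
\item[(b)] $\mu(F)\ne\emptyset$.
\item[(c)] $\mu(F)\subseteq\mu(H)$ iff $F\le H$. The two monads are disjoint iff
$F\perp H$; otherwise their intersection is $\mu(F\wedge H)$. If $\mu(F)$ meets
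$A$, then $\mu(F\uh A)=\mu(F)\cap A$.
\item[(d)] $\mu(\pi[F])=\pi[\mu(F)]$ for every standard function $\pi$ on
$\bigcup F$.
\item[(e)] If all elements of $\mu(F)$ are standard, then $\bigcap F$ is finite
and equals $\mu(F)$.
\item[(f)] Let $\phi(u,z)$ be an $\in$-formula with standard parameters, and
let $A_z=\{u\in A\mid\phi(u,z)\}$. If some $u\in A$ satisfies
$\forall^{\st}z\,\phi(u,z)$, then the sets $A_z$ generate a standard filter on
$A$ whose monad consists of all such $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply $\BI$ to the formula $y\in A\wedge y\ne x$. The left side fails for
$a=A$, so no $y\in A$ differs from all standard elements of $A$.

(b) Finitely many members of $F$ have a common element, so $\BI$ applies.

(c) Suppose $F\not\le H$. Then some standard $Y\in H$ includes no member of
$F$. Applying (b) to the base $\{X\setminus Y\mid X\in F\}$ gives a point of
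$\mu(F)$ outside $Y$. The other assertions follow from Transfer, together with
(b) for $F\wedge H$.

(d) A standard member of $\pi[F]$ is the image of a standard member of $F$,
which gives $\supseteq$. Let $u\in\mu(\pi[F])$. A standard finite subset of $F$
has a standard lower bound $X\in F$, and $u=\pi(x)$ for some $x\in X$. By $\BI$
with the parameter $u$, we have $u=\pi(x)$ for some $x\in\mu(F)$.

(e) If all members of $F$ were infinite, $\BI$ over $F\times\bigcup F$ would
give a point of $\mu(F)$ different from all standard elements of $\bigcup F$.
So $F$ has a finite member. One of least size equals $\bigcap F$ and is
standard.

(f) By (a), a standard finite family of sets $A_z$ consists of standard sets.
Each of them is $A_z$ for a standard $z$, and so contains every $u\in A$ with
$\forall^{\st}z\,\phi(u,z)$. By Transfer the sets $A_z$ have the finite
intersection property. Every standard member of the filter they generate
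includes the intersection of a standard finite family of them.
\end{proof}

\subsection{The reduction theorem}
We take $\neg$, $\vee$ and $\exists$ as primitive. A formula is considered
together with a list $\bar x=\la x_1,\ldots,x_k\ra$, $k\ge1$, that includes its
free variables.

\begin{definition}
For each $\st$-$\in$-formula $\Phi(\bar x)$ we define an $\in$-formula
$\Phi^\circ(F)$. It says that $F$ is a base whose members are sets of
$k$-tuples, and in addition:
\begin{enumerate}
\item if $\Phi$ is $x_i\in x_j$ or $x_i=x_j$, that some member of $F$ consists
of tuples satisfying $\Phi$;
\item if $\Phi$ is $\st(x_i)$, that the $i$-th coordinate is constant on some
member of $F$;
\item if $\Phi$ is $\Psi\vee\Theta$, that $\Psi^\circ(F)\vee\Theta^\circ(F)$;
\item if $\Phi$ is $\exists y\,\Psi(\bar x,y)$, that
$\exists H\,(\Psi^\circ(H)\wedge F=\pi[H])$, where $\pi$ deletes the last
coordinate;
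\item if $\Phi$ is $\neg\Psi$, that $\forall H\,(\Psi^\circ(H)\imp F\perp H)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{red}
For every $\st$-$\in$-formula $\Phi$ the theory $\BGT$ proves
\[
\Phi(\bar x)\eqi\exists^{\st}F\,(\Phi^\circ(F)\wedge\bar x\in\mu(F)).
\]
\end{theorem}

\begin{proof}
We use induction on $\Phi$. By Boundedness, $\bar x$ belongs to a standard set
$A$ of $k$-tuples.

In cases (1) and (2) the implication from right to left is Transfer. For the
converse, take the base whose only member is $\{\bar u\in A\mid\Phi(\bar u)\}$
in case (1), and $\{\bar u\in A\mid u_i=x_i\}$ in case (2). Case (3) is trivial.
Case (4) follows from Lemma~\ref{monads}(d) and Transfer.

Case (5). Suppose that $F$ is standard, $\Phi^\circ(F)$ holds and
$\bar x\in\mu(F)$. By Lemma~\ref{monads}(c), $\bar x$ is not in $\mu(H)$ for any
standard $H$ with $\Psi^\circ(H)$. So $\Psi(\bar x)$ fails.

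Conversely, suppose that $\Psi(\bar x)$ fails. Let $D$ be the standard set of
all filters $F$ on $A$ such that
\[
\Phi^\circ(F)\quad\text{or}\quad\exists H\,(\Psi^\circ(H)\wedge F\le H).
\]
This set is dense. Indeed, if $\Phi^\circ(F)$ fails, there is $H$ such that
$\Psi^\circ(H)$ holds and $F\perp H$ fails. Then $(F\wedge H)\uh A$ includes $F$
and belongs to $D$.

By $\axG$ there is a standard $F\in D$ with $\bar x\in\mu(F)$. If $F$ satisfied
the second alternative, there would be a standard witness $H$. Then
$\bar x\in\mu(H)$, and $\Psi(\bar x)$ would hold. Hence $\Phi^\circ(F)$ holds.
\end{proof}

Let $\Phi^*(\bar x)$ be the $\in$-formula
$\exists F\,(\Phi^\circ(F)\wedge\bar x\in\bigcap F)$. Two applications of
Transfer give the following.

\begin{corollary}\label{star}
The theory $\BGT$ proves
$\forall^{\st}\bar x\,(\Phi(\bar x)\eqi\Phi^*(\bar x))$.
\end{corollary}

For a sentence, use a dummy variable with the value $\emptyset$.

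\medskip
\emph{This proves part \textup{(1)} of Theorem~\ref{B}.}

\subsection{Some consequences of $\BGT$}
Let $\Phi(x,a)$ be an $\st$-$\in$-formula; several variables can be combined
into a tuple. Apply the operation $*$ to the formula
\[
\text{``$F$ is a base and $\forall x\in\mu(F)\;\Phi(x,a)$.''}
\]
We write $F\Vdash\Phi(\cdot,a)$ for the resulting $\in$-formula. For standard
$F$ and $a$ it says that $\Phi(\cdot,a)$ holds throughout $\mu(F)$. We say that
$F$ \emph{decides} $\Phi(\cdot,a)$ if $F\Vdash\Phi(\cdot,a)$ or
$F\Vdash\neg\Phi(\cdot,a)$.

\begin{lemma}\label{local}
The theory $\BGT$ proves the following.
\begin{enumerate}
\item[(a)] If $A$ and $a$ are standard, $x\in A$ and $\Phi(x,a)$ holds, then
there is a standard filter $F$ on $A$ with $x\in\mu(F)$ and
$F\Vdash\Phi(\cdot,a)$.
\item[(b)] If $F'\le F$ and $F\Vdash\Phi(\cdot,a)$, then
$F'\Vdash\Phi(\cdot,a)$.
\item[(c)] Every filter on a set $A$ is included in a filter on $A$ that
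decides $\Phi(\cdot,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Theorem~\ref{red} and Lemma~\ref{monads}(f). Parts (b)
and (c) are $\in$-statements, so we may assume that all the data are standard.
Then (b) follows from Lemma~\ref{monads}(c). For (c), given $F$, take
$x\in\mu(F)$. Apply (a) to $\Phi$ or $\neg\Phi$, whichever holds of $x$, and
obtain $F'$. The filter $(F\wedge F')\uh A$ is as required.
\end{proof}

We use the word \emph{collection} for the extension of an $\st$-$\in$-formula
with arbitrary parameters. A collection is \emph{bounded} if it is included in
a set, and hence in a standard set. If $c=\la A,D,p\ra$, we let $E_c$ be the
bounded collection of those $x\in A$ for which
$\exists^{\st}F\in D\,(\la x,p\ra\in\mu(F))$. For other $c$ we let $E_c$ be
empty.

\begin{proposition}\label{conseq}
The theory $\BGT$ proves the following, for all $\st$-$\in$-formulas.
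\begin{enumerate}
\item[(a)] \textup{($\SN$)} Standardization holds for formulas with standard
parameters.
\item[(b)] \textup{(Uniqueness)} A set that is the unique solution of a formula
with standard parameters is standard.
\item[(c)] \textup{(External Induction)} A collection that contains $0$, and
contains $n+1$ whenever it contains a standard $n$, contains all standard
$n\in\bbN$.
\item[(d)] \textup{(Collection)} For all $A$ and $p$ there is a standard $B$ such
that
\[
\forall x\in A\,(\exists y\,\Phi(x,y,p)\imp\exists y\in B\;\Phi(x,y,p)).
\]
\item[(e)] \textup{(Parametrization)} Every bounded collection is $E_c$ for
some $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Use Separation for $\Phi^*$.

(b) If $x$ is the unique solution, Lemma~\ref{local}(a) gives a standard $F$
with $\mu(F)=\{x\}$. By $\BI$, some standard member of $F$ has no element other
than $x$. So $\{x\}$ is standard, and so is $x$.

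(c) Let the collection be defined by $\Phi(p,n)$, let $p\in P$ with $P$
standard, and let $m$ be standard. The filters on $P$ that decide
$\Phi(\cdot,n)$ for all $n\le m$ are dense, by Lemma~\ref{local} and ordinary
induction. So $p\in\mu(F)$ for a standard such $F$. For $n\le m$ the formula
$\Phi(p,n)$ is then equivalent to the $\in$-formula $F\Vdash\Phi(\cdot,n)$, to
which induction applies.

(d) We may absorb $p$ into $x$ and assume that $A$ is standard. Let
$\Psi(x,C)$ be $\exists y\in C\;\Phi(x,y)$. By Collection in $\ZF$ there is a
standard set $\mathcal C$ with this property: if a filter on $A$ forces
$\Psi(\cdot,C)$ for some $C$, then it does so for some $C\in\mathcal C$.

Suppose that $x\in A$ and $\Phi(x,y)$. Then $y\in C$ for a standard $C$, so
$x\in\mu(F)$ for a standard filter $F$ on $A$ with $F\Vdash\Psi(\cdot,C)$. By
Transfer, $F\Vdash\Psi(\cdot,C')$ for a standard $C'\in\mathcal C$. Thus
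$B=\bigcup\mathcal C$ works.

(e) Write the collection as that of all $x\in A$ with $\Phi(x,p)$, where
$p\in P$ and $A,P$ are standard. Let $D$ be the set of filters on $A\times P$
that force $\Phi$. By Lemma~\ref{local}(a) we can take $c=\la A,D,p\ra$.
\end{proof}

\subsection{Mathematics in $\BGT$}
A space is \emph{compact} if every open cover has a finite subcover. A point
$x$ of a standard space is \emph{nearstandard} if it is in the monad of the
neighborhood filter of some standard point.

\begin{theorem}\label{robinson}
The theory $\BGT$ proves that a standard topological space is compact iff all
its points are nearstandard.
\end{theorem}

\begin{proof}
In $\ZF$, a space is compact iff every filter on it has a cluster point. This
says that the convergent filters are dense. If they are, $\axG$ makes every
point nearstandard. Conversely, let $F$ be a standard filter, and suppose that a
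point of $\mu(F)$ is near the standard point $y$. Then $y$ is a cluster point
of $F$ by Lemma~\ref{monads}(c). Now apply Transfer.
\end{proof}

The interval $[0,1]$ is compact in $\ZF$, so $\BGT$ proves the Standard Part
principle. Nonstandard integers exist by $\BI$. Thus $\BGT$ includes
$\SPOT+\SN$. Theorem~\ref{robinson} needs no countability assumption, and the
next example uses this.

\begin{example}\textbf{Markov--Kakutani Theorem.}
Let $K$ be a nonempty compact convex subset of a Hausdorff topological vector
space. Let $\mathcal T$ be a commuting family of continuous affine maps of $K$
into itself. We show that $\mathcal T$ has a common fixed point. By Transfer we
may assume that the data are standard.

Take a finite set $\{T_1,\ldots,T_m\}\subseteq\mathcal T$ that contains all
standard members of $\mathcal T$, a nonstandard $\nu\in\bbN$, and $x_0\in K$.
Put
\[
M_i=\frac1\nu\sum_{j<\nu}T_i^{\,j},\qquad x=M_1\cdots M_m\,x_0 .
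\]
For each $i$ we have $T_ix-x=(u-v)/\nu$ for some $u,v\in K$. Both $u$ and $v$
are nearstandard, so this vector is near $0$. Hence the standard point near $x$
is fixed by all standard members of $\mathcal T$, and by Transfer by all its
members.
\end{example}

\section{Conservativity of $\BGT$ over $\ZF$}\label{conservativity}

The first assertion of Theorem~\ref{A} follows from the next proposition by the
Completeness Theorem.

\begin{proposition}\label{models}
Every countable model $M$ of $\ZF$ has a countable elementary extension $N$
that satisfies $\BGT$ when $\st$ is interpreted as $M$.
\end{proposition}

\subsection{Construction of the model}
Fix new constants $c_0,c_1,\ldots$, indexed by the natural numbers of the
metatheory. A \emph{condition} consists of finitely many sets
$A_0,\ldots,A_{k-1}\in M$ and an $F\in M$ that is, in $M$, a filter on
$A_0\times\cdots\times A_{k-1}$. Another condition \emph{extends} it if its list
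of sets continues this one and its filter contains the preimages of the members
of $F$.

Let $\phi(c_0,\ldots,c_{k-1})$ be an $\in$-formula with parameters from $M$. We
write $[\phi]$ for the subset of the product that it defines in $M$. The
condition \emph{asserts} $\phi$ if $[\phi]\in F$. What is asserted remains
asserted in extensions. Any finitely many formulas asserted by a condition are
simultaneously satisfiable in $M$.

A condition can always be lengthened by adding factors $\{\emptyset\}$. We claim
that every condition has an extension that performs any given one of the
following tasks.
\begin{enumerate}
\item Given $\phi(\bar c)$, assert $\phi$ or assert $\neg\phi$.
\item Given $\phi(x,y,\bar c)$ and $A\in M$, either assert
$\neg\exists y\,\forall x\in a\,\phi$ for some $a\subseteq A$ that is finite in
$M$, or, for some $k$, assert $\phi(x,c_k,\bar c)$ for all $x$ with
$M\vDash x\in A$.
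\item Given $i$, and $A,D\in M$ such that $D$ is in $M$ a dense set of filters
on $A$, either assert $c_i\notin A$, or, for some $F'\in D$, assert $c_i\in X$
for all $X\in F'$.
\end{enumerate}
We argue in $M$. For (1), if $[\phi]\notin F$, then $F\cup\{[\neg\phi]\}$
generates a filter.

For (2), let $Y_a=[\exists y\,\forall x\in a\,\phi]$. If $Y_a\notin F$ for some
finite $a\subseteq A$, add its complement to $F$. Otherwise Collection gives a
set $A_k$ that contains a witness $y$ for every finite $a\subseteq A$ and every
tuple in $Y_a$. For $X\in F$ and finite $a\subseteq A$, consider the set
\[
\{\la\bar u,y\ra\in X\times A_k\mid\forall x\in a\;\phi(x,y,\bar u)\}.
\]
It is nonempty because $X\cap Y_a\ne\emptyset$. These sets form a base, and the
filter they generate gives the required extension.

For (3), by (1) we may assume that $c_i\in A$ is asserted. Then
\[
F_i=\{X\subseteq A\mid[c_i\in X]\in F\}
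\]
is a filter on $A$. Take $F'\in D$ with $F'\supseteq F_i$. If $Y\in F$, the set
of elements of $A$ that occur as $i$-th coordinates of tuples in $Y$ belongs to
$F_i$. So it meets every $X\in F'$. Therefore $F$ and the sets $[c_i\in X]$,
$X\in F'$, generate a filter.

\begin{proof}[Proof of Proposition~\ref{models}]
There are countably many tasks. Build a sequence of conditions, each extending
the previous one, that performs them all. The asserted formulas form a complete
consistent theory containing the elementary diagram of $M$. This theory has
Henkin witnesses, by task (2) for a one-element set $A$. Its term model $N$ is a
countable elementary extension of $M$, and every element of $N$ is denoted by
some $c_i$.

Transfer holds by elementarity. Boundedness holds because $c_i\in A_i$ is
asserted. Task (3) gives $\axG$, and task (2) gives the implication from left
to right in $\BI$. The principal ultrafilters on a finite set are dense, so by
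$\axG$ every element of a standard finite set is standard. This gives the other
implication in $\BI$.
\end{proof}

\subsection{Maximality and uniqueness}
We now prove the rest of Theorem~\ref{B}.

\begin{proof}[Proof of part \textup{(2)}]
Suppose that an effective extension of $\BGT$ proves a sentence $\Phi$. By
Corollary~\ref{star} it proves the $\in$-sentence $\Phi^*$. Hence $\ZF$ proves
$\Phi^*$, and $\BGT$ proves $\Phi$.
\end{proof}

\begin{proof}[Proof of part \textup{(3)}]
By (2) it suffices to derive $\axG$ from $\BIT$ and the normal form. Let
$\Theta(x,D)$ be the formula $\neg\exists^{\st}F\in D\,(x\in\mu(F))$. Suppose
that $\Theta(x,D)$ holds, where $x\in A$ and $D$ is a standard dense set of
filters on the standard set $A$.

By the normal form and Lemma~\ref{monads}(f), $\Theta(\cdot,D)$ holds
throughout the monad of some standard filter $F_0$ on $A$. Take a standard
$F\in D$ that includes $F_0$. A point of $\mu(F)$ is in $\mu(F_0)$ and does not
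satisfy $\Theta(\cdot,D)$, a contradiction.
\end{proof}

Part (4) follows from a more precise statement. Let $\sigma$ be
$\forall^{\st}a\,\forall x\,\exists^{\st}y\,\forall^{\st}z\,\phi(a,x,y,z)$, and
put $A_{a,y,z}=\{x\in A\mid\phi(a,x,y,z)\}$. Let $\sigma^\dagger$ be the
following $\in$-sentence: for every $a$ and every filter $F$ on a set $A$,
there are $y$ and a filter $F'\supseteq F$ on $A$ such that $A_{a,y,z}\in F'$
for all $z$.

\begin{proposition}
The theory $\BIT+\sigma$ proves $\sigma^\dagger$, and $\BGT+\sigma^\dagger$
proves $\sigma$. Hence $\BIT+\sigma$ is a conservative extension of
$\ZF+\sigma^\dagger$.
\end{proposition}

\begin{proof}
Assume $\sigma$. By Transfer we may take $a,A,F$ standard. Choose $x\in\mu(F)$,
and a standard $y$ as in $\sigma$. By Lemma~\ref{monads}(f), the sets
$A_{a,y,z}$ generate a standard filter $H$ with $x\in\mu(H)$. Put
$F'=(F\wedge H)\uh A$.

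Assume $\sigma^\dagger$. Let $a$ and $A$ be standard and $x\in A$. The filters
on $A$ that, for some $y$, contain all the sets $A_{a,y,z}$ are dense. By
$\axG$, $x$ is in the monad of a standard one. The witness $y$ can be taken
standard, and then $\phi(a,x,y,z)$ holds for all standard $z$.

The last assertion follows, since $\BGT$ is conservative over $\ZF$.
\end{proof}

Thus $\BIT+\sigma$ is effective iff $\ZF\vdash\sigma^\dagger$ iff
$\BGT\vdash\sigma$. The axiom $\axG$ itself has the form of $\sigma$. So $\BGT$
is the largest effective extension of $\BIT$ by sentences of this form.

\medskip
\emph{This completes the proof of Theorem~\ref{B}.}

\section{The price of stronger principles}\label{price}

In this section we work in $\BGT$. In the statements of principles, $\Phi$ is
an $\st$-$\in$-formula with arbitrary parameters.

\subsection{Standardization}
\emph{Standard Part over $A$} says that every subset of $A$ has the same
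standard elements as some standard subset of $A$. By Lemma~\ref{monads}(a) this
means that every point of the product space $2^A$ is nearstandard. So the first
row of Table~\ref{tab} is a case of Theorem~\ref{robinson}.

\begin{proposition}\label{pit}
The theories $\BIT+\axS$ and $\BGT+\PIT$ are equivalent.
\end{proposition}

\begin{proof}
Assume $\BIT+\axS$. Let $x\in A$ with $A$ standard. Standardizing the
collection of all $X\subseteq A$ with $x\in X$ gives a standard set $U$. It is
an ultrafilter by Transfer, and $x\in\mu(U)$. An ultrafilter belongs to every
dense set, so $\axG$ holds. If $F$ is a standard filter on $A$ and we take
$x\in\mu(F)$, then $U\supseteq F$. By Transfer, $\PIT$ holds.

Assume $\BGT+\PIT$, and consider $\Phi(p,a)$ with $p\in P$ and $P$ standard.
The ultrafilters on $P$ are dense, so $p\in\mu(U)$ for a standard ultrafilter
$U$. By Lemma~\ref{local}(c), $U$ decides $\Phi(\cdot,a)$ for every $a$. Hence
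$\{a\in A\mid U\Vdash\Phi(\cdot,a)\}$ is the set required by $\axS$.
\end{proof}

\emph{Since $\AC$ implies $\PIT$, this completes the proof of Theorem~\ref{A}.}

\subsection{Dependent Choice}
We compare the following two principles.

\medskip\noindent
$\DC$\quad If $\forall x\,\exists y\,\Phi(x,y)$, then for every $b$ there is a
sequence $\la b_n\mid n\in\bbN\ra$ with $b_0=b$ and
$\forall^{\st}n\in\bbN\;\Phi(b_n,b_{n+1})$.

\medskip\noindent
$\DMC$\quad Let $R$ be a relation on $A$ such that every element has an
$R$-successor, and let $a\in A$. Then there is a sequence of nonempty finite
sets $K_n\subseteq A$ such that $K_0=\{a\}$ and every element of $K_n$ has an
$R$-successor in $K_{n+1}$.

\medskip
The second is due to Blass~\cite{B}. As with $\ADC$, prescribing the starting
point makes no difference. It is equivalent to the Baire Category Theorem for
compact Hausdorff spaces (Fossy and Morillon~\cite{FM}).

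\begin{theorem}\label{dmc}
$\DC$ is equivalent to $\DMC$.
\end{theorem}

\begin{proof}
$\DC\Rightarrow\DMC$. By Transfer let $A,R,a$ be standard. Apply $\DC$ to the
formula
\[
\st(y)\wedge y\in A\wedge(\st(x)\wedge x\in A\imp xRy).
\]
After replacing any terms outside $A$ by $a$, we get $b\in A^{\bbN}$ such that
\[
b_0=a\;\wedge\;\forall^{\st}n\in\bbN\;(\st(b_n)\wedge b_nRb_{n+1}).
\]
By Lemma~\ref{local}(a), all elements of the monad of some standard filter $F$
on $A^{\bbN}$ have this property. Let $\pi_n$ be evaluation at $n$, and put
$K_n=\bigcap\pi_n[F]$. This sequence is standard. For standard $n$,
Lemma~\ref{monads}(d),(e) shows that $K_n$ is finite and equals
$\pi_n[\mu(F)]$. So the requirements of $\DMC$ hold for standard $n$, and by
Transfer for all $n$.

\medskip
$\DMC\Rightarrow\DC$. We first remove the parameter $p$ from $\Phi$. Replace
$\Phi$ by the following formula in $u,v$: if $u=\la x,p\ra$ and
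$\exists y\,\Phi(x,y,p)$, then $v=\la y,p\ra$ for some $y$ with $\Phi(x,y,p)$.
By External Induction, a sequence for this formula that starts at $\la b,p\ra$
yields a sequence for $\Phi$. So assume that $\Phi$ has no parameters and
$\forall x\,\exists y\,\Phi(x,y)$.

Let $\Psi(s)$ say that $s$ is a finite sequence and, if it has at least two
terms, its last two terms satisfy $\Phi$. An \emph{$n$-stage} is a base $H$
whose members are sets of sequences of length $n+1$, such that $H\Vdash\Psi$.
An $(n+1)$-stage $H'$ is a \emph{successor} of an $n$-stage $H$ if
$\rho[H']\le H$, where $\rho$ deletes the last term. These are $\in$-notions. We
identify a filter on a set with a $0$-stage.

\medskip
\emph{Claim 1. Every stage has a successor.}

By Transfer let the $n$-stage $H$ be standard. Take $s\in\mu(H)$, and extend it
by one term to a sequence $s'$ satisfying $\Psi$. By Lemma~\ref{local}(a) there
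is a standard filter $F$, on a set of sequences of length $n+2$, with
$s'\in\mu(F)$ and $F\Vdash\Psi$. The sets $X\cap\rho^{-1}[Y]$, for $X\in F$ and
$Y\in H$, form a standard base, since the standard ones contain $s'$. This base
is a successor of $H$.

\medskip
For a nonempty finite set $K$ of $n$-stages, let $\bigvee K$ be the base of all
sets $\bigcup_{H\in K}X_H$ with $X_H\in H$.

\medskip
\emph{Claim 2. The base $\bigvee K$ is an $n$-stage.}

By Transfer let $K$ be standard. Suppose that $s\notin\mu(H)$ for all $H\in K$.
External Induction gives a standard choice of sets $X_H\in H$ with
$s\notin X_H$. So $s\notin\mu(\bigvee K)$. Hence $\Psi$ holds throughout
$\mu(\bigvee K)$.

\medskip
\emph{Claim 3. Every $0$-stage $H_0$ begins a chain, that is, a sequence
$\la H_n\mid n\in\bbN\ra$ in which each $H_{n+1}$ is a successor of $H_n$.}

By Claim 1 and Reflection there is a set of stages that contains $H_0$ and
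contains a successor of each of its elements. Apply $\DMC$ to it with
$K_0=\{H_0\}$. Recursively discard from $K_{n+1}$ all stages that are not
successors of a retained element of $K_n$. The sets remain nonempty. Put
$H_n=\bigvee K_n$. Finitely many choices show that $\rho[H_{n+1}]\le H_n$, and
Claim 2 finishes the argument.

\medskip
Now let $b\in A$ with $A$ standard, and let $\pi_0$ give the first term of a
sequence. Let $D$ be the set of filters $F$ on $A$ for which some chain
satisfies $F\le\pi_0[H_n]$ for all $n$. This set is dense. Indeed, take a chain
that begins with a given filter. The filters $\pi_0[H_n]\uh A$ increase with
$n$, and their union is in $D$.

By $\axG$ and Transfer there is a standard chain with $b\in\mu(\pi_0[H_n])$ for
all standard $n$. For each pair $\la n,X\ra$ with $X\in H_n$, consider this
requirement on a sequence $s$ with domain $\bbN$:
\[
s_0=b\quad\text{and}\quad\la s_0,\ldots,s_n\ra\in X .
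\]
Because the $H_n$ form a chain, the requirements for a standard finite set of
pairs follow from the requirement for a single standard pair $\la n,X\ra$. That
one can be met, since $b\in\pi_0[X]$. By $\BI$ some $s$ meets all the standard
requirements. Its initial segments of standard length then satisfy $\Psi$, as
needed.
\end{proof}

The principle $\DC$ implies Countable $\st$-$\in$-Choice: if
$\forall^{\st}n\in\bbN\,\exists y\,\Phi(n,y)$, there is a function $f$ with
$\forall^{\st}n\in\bbN\;\Phi(n,f(n))$. To see this, carry the index $n$ along as
a coordinate and use External Induction. Applying it to truth values, and then
using Standard Part over $\bbN$, gives $\axS$ for $A=\bbN$. Thus $\BGT+\ADC$
includes $\SCOT$, and all the nonstandard axioms of $\SCOT$ already follow from
$\BGT+\DMC$.

\subsection{Saturation}
Idealization applies to a family of sets that is itself a set. Saturation
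applies to a family defined by an $\st$-$\in$-formula. The difference turns out
to be the Prime Ideal Theorem.

\medskip\noindent
$\Sat$\quad Let $A$ be standard, and let $\Phi$ assign exactly one set $X_a$ to
each standard $a\in A$. Suppose that for every standard finite $s\subseteq A$
the sets $X_a$, $a\in s$, have a common element. Then all the sets $X_a$ have a
common element.

\begin{theorem}\label{sat}
$\PIT$ implies $\Sat$, and $\Sat+\ADC$ implies $\PIT$.
\end{theorem}

\begin{proof}
Assume $\PIT$, and hence $\axS$. Let the parameter $p$ of $\Phi$ belong to the
standard set $P$. By Collection, all $X_a$ belong to a standard set $B$. Fix a
standard $a$. Lemma~\ref{local}(a) gives a standard filter $H$ on $B\times P$
such that $X_a$ is the only $X$ with $\la X,p\ra\in\mu(H)$. By $\BI$, some
standard $Z\in H$ has the section $\{X_a\}$ at $p$.

Let $\mathcal Z$ be the standardization of the collection of all
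$Z\subseteq B\times P$ whose section at $p$ is $\{X_a\}$ for some standard $a$.
By External Induction, a standard finite subset of $\mathcal Z$ corresponds to a
standard finite set of indices $a$. Hence $\BI$ over $\mathcal Z$, applied to the
formula $\exists X\,(\la X,p\ra\in Z\wedge y\in X)$, gives a common element $y$
of all the $X_a$.

\medskip
Assume $\Sat$ and $\ADC$. Let $F$ be a standard filter on $A$, let
$x\in\mu(F)$, and let $\cF$ be the set of all filters on $A$. For standard
$H\in\cF$ put
\[
X_H=\begin{cases}
\{y\subseteq\cF\mid H\in y\}&\text{if }x\in\mu(H),\\
\{y\subseteq\cF\mid H\notin y\}&\text{otherwise.}
\end{cases}
\]
The hypothesis of $\Sat$ holds by External Induction. So there is
$y\subseteq\cF$ such that
\begin{equation}\label{trace}
x\in\mu(F)\;\wedge\;\forall^{\st}H\in\cF\;(H\in y\eqi x\in\mu(H)).
\end{equation}
By Lemma~\ref{local}(a), \eqref{trace} holds for all pairs in the monad of some
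standard filter $J$ on $A\times\cP(\cF)$. Let $\pi$ be the first projection and
$F_0=\pi[J]\uh A$. By Lemma~\ref{monads}(c),(d) we have $F_0\supseteq F$.

Suppose that no ultrafilter includes $F_0$. By $\ADC$ there is a standard
strictly increasing sequence of filters $F_0\subsetneq F_1\subsetneq\cdots$ on
$A$. Let $H$ be its union. No pair $\la u,v\ra\in\mu(J)$ satisfies both
$H\notin v$ and $u\in\mu(H)$. By $\BI$ there is a standard $X\in H$ such that no
pair in $\mu(J)$ satisfies both $H\notin v$ and $u\in X$.

Every $u\in\mu(F_0)$ is the first coordinate of a pair in $\mu(J)$. So
\eqref{trace} gives $\mu(F_0)\cap X\subseteq\mu(H)$. But $X\in F_n$ for a
standard $n$. Then $\mu(F_n)\subseteq\mu(H)$, so $H\subseteq F_n$, a
contradiction. Thus every standard filter extends to an ultrafilter, and $\PIT$
follows by Transfer.
\end{proof}

\subsection{Standard Size Choice}\

\medskip\noindent
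$\SSC$\quad If $A$ is standard and $\forall^{\st}a\in A\,\exists y\,\Phi(a,y)$,
then there is a function $f$ with $\forall^{\st}a\in A\;\Phi(a,f(a))$.

\begin{theorem}\label{ssc}
$\SSC$ is equivalent to $\AC$.
\end{theorem}

\begin{proof}
Assume $\AC$. The parameter $p$ of $\Phi$ is in the monad of a standard
ultrafilter $U$ on a standard set $P$. By Collection, witnesses $y$ can be found
in a standard set $B$. Let $\pi$ be the projection of $B\times P$ to $P$.

For standard $a\in A$, Lemma~\ref{local}(a) gives a standard filter $H$ on
$B\times P$ that forces $\Phi(a,\cdot)$ and has $p\in\mu(\pi[H])$. Then
$\pi[H]\subseteq U$. By Transfer and $\AC$ there is a standard function
$a\mapsto H_a$ on $A$ such that each $H_a$ is a filter on $B\times P$ that
forces $\Phi(a,\cdot)$ and has $\pi[H_a]\subseteq U$. In particular
$p\in\pi[X]$ for standard $a$ and standard $X\in H_a$. Now $\BI$ gives a function
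$f$ with $\la f(a),p\ra\in X$ for all such $a$ and $X$. This proves $\SSC$.

Assume $\SSC$. Let $\la X_a\mid a\in A\ra$ be a standard nonempty family of
nonempty sets, with union $B$. There is $f\in B^A$ such that $f(a)$ is a
standard element of $X_a$ for every standard $a$. By Lemma~\ref{local}(a), all
functions in the monad of some standard filter $F$ on $B^A$ have this property.

Let $\pi_a$ be evaluation at $a$. By Lemma~\ref{monads}(d),(e),
$\bigcap\pi_a[F]$ is a nonempty finite subset of $X_a$ for standard $a$, and by
Transfer for all $a$. So the Axiom of Multiple Choice holds. In $\ZF$ it implies
$\AC$ (Jech~\cite{J}, Theorem~9.1).
\end{proof}

\emph{This completes the proof of Theorem~\ref{C}.}

\section{External sets}\label{external}

In the model-theoretic practice of nonstandard analysis, monads, Loeb
measurable sets and nonstandard hulls are treated as ordinary sets. The theory
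$\HGT$ permits this. It is formulated in the $\st$-$\in$-language. The class
$\bbI$ of \emph{internal} sets consists of the elements of standard sets. The
axioms are the following.
\begin{enumerate}
\item[(H1)] Extensionality, Pair, Union, and Separation and Collection for all
$\st$-$\in$-formulas.
\item[(H2)] The class $\bbI$ is transitive, and every nonempty set $X$ has an
element $x$ with $x\cap X\subseteq\bbI$.
\item[(H3)] Standard sets are internal, and $(\bbI,\in,\st)$ satisfies $\BGT$.
\item[(H4)] Every subset of $\bbI$ is $E_c$, computed in $\bbI$, for some
$c\in\bbI$. Every set is the image of a subset of $\bbI$ under a function.
\end{enumerate}
As in $\HST$, there is no Power Set axiom for external sets.

\begin{proposition}\label{interp}
Every model of $\BGT$ is the internal universe of a model of $\HGT$.
\end{proposition}

\begin{proof}
We define the larger model inside the given one. By Parametrization we can
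quantify over bounded collections.

\medskip
\emph{Names.} Write $v<_cu$ if $\la\la1,v\ra,u\ra\in E_c$. Call $c$
\emph{well-founded} if every nonempty bounded collection has a $<_c$-minimal
element. A \emph{name of the first kind} is a pair $\la0,a\ra$. A \emph{name of
the second kind} is a triple $\la1,c,u\ra$ with $c$ well-founded. The
\emph{predecessors} of a name are given by
\begin{align*}
\la0,b\ra\prec\la0,a\ra&\quad\text{iff}\quad b\in a,\\
\la0,b\ra\prec\la1,c,u\ra&\quad\text{iff}\quad\la\la0,b\ra,u\ra\in E_c,\\
\la1,c,v\ra\prec\la1,c,u\ra&\quad\text{iff}\quad v<_cu.
\end{align*}
Taking transitive closures, we see that every name lies in a bounded collection
of names that is closed under predecessors.

\medskip
\emph{Equality.} A collection $Z$ of pairs of names is a \emph{matching} if for
every $\la\sigma,\tau\ra\in Z$:
\begin{enumerate}
\item[(i)] if both names are of the first kind, then $\sigma=\tau$;
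\item[(ii)] for every $\sigma'\prec\sigma$ there is $\tau'\prec\tau$ with
$\la\sigma',\tau'\ra\in Z$, and for every $\tau'\prec\tau$ there is
$\sigma'\prec\sigma$ with $\la\sigma',\tau'\ra\in Z$.
\end{enumerate}
Put $\sigma\approx\tau$ if the pair belongs to a bounded matching. Then
$\approx$ is a matching. It includes every matching, as one sees by restricting
to bounded collections closed under predecessors. In particular it is reflexive
and symmetric.

For transitivity we check that the composition of $\approx$ with itself is a
matching. Only (i) needs proof, so suppose
$\la0,a\ra\approx\tau\approx\la0,b\ra$. If $\tau$ is of the first kind, then
$a=b$. If $\tau=\la1,c,u\ra$, argue by induction on $<_c$. By (ii) and the
inductive assumption, $a$ and $b$ have the same elements, so again $a=b$.

The universe of the new model consists of the names modulo $\approx$. We let
$\sigma$ be a member of $\tau$ if $\sigma\approx\tau'$ for some $\tau'\prec\tau$.
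We let $\sigma$ be standard if $\sigma\approx\la0,a\ra$ for a standard $a$.
These relations respect $\approx$.

Extensionality holds. For two names of the first kind it is inherited from
$\ZF$. For any other two names with the same members, adding their pair to
$\approx$ gives a matching. By Boundedness, $a\mapsto\la0,a\ra$ is an
isomorphism onto $\bbI$. So (H3) holds and $\bbI$ is transitive.

\medskip
\emph{Claim. For every bounded collection $X$ of names there is a name whose
members are, up to $\approx$, the names in $X$.}

Let $C$ be the collection of those $c$ such that $\la1,c,u\ra\in X$ for some
$u$. Consider the collection of the following pairs:
\begin{itemize}
\item $\la\la0,b\ra,\la c,u\ra\ra$, where $c\in C$ and
$\la\la0,b\ra,u\ra\in E_c$;
\item $\la\la1,\la c,v\ra\ra,\la c,u\ra\ra$, where $c\in C$ and $v<_cu$;
\item $\la\la0,b\ra,\emptyset\ra$, where $\la0,b\ra\in X$;
\item $\la\la1,\la c,u\ra\ra,\emptyset\ra$, where $\la1,c,u\ra\in X$.
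\end{itemize}
It is bounded by Collection, so it is $E_d$ for some $d$.

This $d$ is well-founded. If a nonempty bounded collection contains some
$\la c,u\ra$ with $c\in C$, fix that $c$ and take $u$ to be $<_c$-minimal.
Otherwise every element of the collection is $<_d$-minimal. Relating each
$\la1,c,u\ra$, $c\in C$, to $\la1,d,\la c,u\ra\ra$, and each name of the first
kind to itself, gives a matching. Therefore $\la1,d,\emptyset\ra$ is the
required name.

\medskip
\emph{The remaining axioms.} Pair, Union and Separation follow from the Claim,
because formulas about the new model translate into $\st$-$\in$-formulas about
names. Collection follows from the Claim and Proposition~\ref{conseq}(d).

For (H2), an internal element of $X$ will do. If $X$ has none, its name is
$\la1,c,u\ra$ for some $c,u$. Among those $v$ in the field of $<_c$ for which
$\la1,c,v\ra$ is a member of $X$, take a $<_c$-minimal one. The set named by
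$\la1,c,v\ra$ is disjoint from $X$.

For (H4), let $X\subseteq\bbI$. The collection of all $a$ such that $\la0,a\ra$
is a member of $X$ is bounded by Collection, so it is some $E_c$. Finally, let
$\sigma$ be any name. For each $\tau\prec\sigma$ there is a name for the ordered
pair of the sets named by $\la0,\tau\ra$ and $\tau$. By Collection and the
Claim, these pairs form a set. It is a function from a subset of $\bbI$ onto the
set named by $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Conservativity follows from Propositions~\ref{models} and~\ref{interp}. For the
rest we work in $\HGT$, and write $\omega$ for the set of standard natural
numbers. By (H4), any relation on a set can be pulled back to a relation on a
subset of $\bbI$, and the latter is definable in $(\bbI,\in,\st)$.

Assume $\DMC$. Theorem~\ref{dmc}, applied to the pullback, gives Dependent
Choice for arbitrary sets, with sequences indexed by $\omega$. By Countable
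$\st$-$\in$-Choice, every $\omega$-sequence of internal sets is the restriction
of an internal function. So by $\BI$ it has nonempty intersection if it has the
finite intersection property. This is Countable Saturation. By $\axS$ for
$A=\bbN$, every subset of $\omega$ is the trace of a standard set. This is
Countable Standardization.

Assume $\AC$. The axioms of $\HST$ (see~\cite{KR}, Sec.~1.1) that do not follow
at once from (H1)--(H3) are Standardization, Saturation, Dependent Choice and
Standard Size Choice. By pulling back, they follow from Proposition~\ref{pit}
and Theorems~\ref{sat}, \ref{dmc} and~\ref{ssc}, respectively. For the last
one, a set of standard size is indexed by the standard elements of a standard
set $A$. A standard well-ordering of $A$ well-orders these elements externally,
by Standardization, so repeated indices can be removed.
\end{proof}

\begin{example}\textbf{Loeb measure.}
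Work in $\HGT+\DMC$, and let $P$ be an internal finitely additive probability
measure. Loeb's construction~\cite{L} assigns to an external set $X$ the outer
measure
\[
\inf\{\text{standard part of }P(A)\mid
A\in\operatorname{dom}P,\ A\supseteq X\}.
\]
The infimum exists among the standard reals by Countable Standardization. The
usual proof of countable additivity chooses an $\omega$-sequence of internal
approximations and extends it to an internal sequence. Both steps were
justified above. As in $\HST$, the measurable sets are treated as a class. Thus
the construction of Loeb measures needs no more choice than $\DMC$.
\end{example}

\section{Levels of standardness}\label{levels}

In relative set theories (P\'eraire~\cite{P}) every object is standard at some
level, so infinitesimal definitions apply to all objects. Hrbacek, Lessmann and
O'Donovan~\cite{HLO} develop the Calculus in this way.

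The language of $\RBGT$ has $\in$ and a binary predicate $x\sqsubseteq p$, read
``$x$ is standard relative to $p$.'' The axioms say that $\sqsubseteq$ is a total
preorder, and that for every $p$ the axioms of $\BGT$ hold when $\st(x)$ is read
as $x\sqsubseteq p$. With $\AC$, every level satisfies $\BST$.

By Corollary~\ref{star}, an $\st$-$\in$-formula has the same truth value at all
levels that contain its arguments, namely the truth value of $\Phi^*$. This is
the Stability principle of relative analysis. It follows that notions defined
by means of infinitesimals relative to their own parameters may be used freely
in Separation, Replacement and induction.

We write $(N,M)$ for the structure $N$ with $\st$ interpreted as $M$.

\begin{lemma}\label{compose}
If $(M_1,M_0)$ and $(M_2,M_1)$ satisfy $\BGT$, then so does $(M_2,M_0)$.
\end{lemma}

\begin{proof}
Transfer is clear. If $x\in y\in z$ with $y\in M_1$ and $z\in M_0$, then
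$x\in\bigcup z$; this gives Boundedness. We use two facts.
\begin{enumerate}
\item[(i)] Every $A\in M_0$ has a finite subset in $M_1$ that contains all
elements of $A$ lying in $M_0$.
\item[(ii)] In $M_2$, every element and every subset of a finite set from $M_1$
lies in $M_1$. The same holds for $M_1$ over $M_0$.
\end{enumerate}
The first is an instance of $\BI$. The second follows from
Lemma~\ref{monads}(a), applied to the set and to its power set.

For $\axG$, let $x\in A$ with $x\in M_2$ and $A\in M_0$. Take a finite
$b\subseteq\cP(A)$ as in (i). By (ii), $\{X\in b\mid x\in X\}$ lies in $M_1$. By
elementarity, some $x'\in A$ in $M_1$ belongs to the same members of $b$ as $x$.
So $x$ and $x'$ are in the same monads over $M_0$, and $\axG$ for $x'$ gives
$\axG$ for $x$.

For $\BI$, the implication from right to left follows from (ii). Suppose that
the left side holds for $A\in M_0$ and a formula $\phi$ with parameters in
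$M_2$. Take a finite $b\subseteq A$ as in (i). By (ii) the set
\[
Z=\{a\subseteq b\mid\exists y\,\forall x\in a\,\phi(x,y)\}
\]
lies in $M_1$. It contains every finite subset of $A$ that lies in $M_0$. By
$\BI$ in $(M_1,M_0)$, some $a\in Z$ contains all elements of $A$ lying in $M_0$.
A witness $y$ for this $a$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
Let $M_0$ be a countable model of $\ZF$. By Proposition~\ref{models} there is an
elementary chain $M_0\prec M_1\prec\cdots$ in which each $(M_{n+1},M_n)$
satisfies $\BGT$. Let $N$ be its union. By Lemma~\ref{compose}, $(M_m,M_n)$
satisfies $\BGT$ whenever $m>n$. The parameters of any instance of an axiom lie
in some $M_m$, and witnesses found there remain witnesses in $N$. Hence
$(N,M_n)$ satisfies $\BGT$ for every $n$.

Put $x\sqsubseteq p$ if $x$ belongs to the first $M_n$ that contains $p$. This
makes $N$ a model of $\RBGT$, and $N$ is an elementary extension of $M_0$.
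\end{proof}

\section{Final Remarks}

\subsection{Open problems}\

(1) Does $\BGT+\Sat$ prove $\PIT$? The proof of Theorem~\ref{sat} uses $\ADC$
only to obtain an increasing sequence of filters.

(2) Is there an analog of Theorem~\ref{A} for Nelson's $\IST$? Our reduction
theorem depends on Boundedness, which $\IST$ refutes.

(3) Can the levels in Theorem~\ref{E} be densely ordered? We also note that
$\RBGT$ has no isomorphisms between levels, so Theorem~\ref{E} does not cover
the theories of Hrbacek~\cite{H2}.

\subsection{Where the ultrafilters are}
In $\HGT$ a nonstandard integer $\nu$ does determine a set, namely the set of
all standard $X\subseteq\bbN$ with $\nu\in X$. This set is external, and it need
not be the trace of any standard ultrafilter. Indeed, by Theorem~\ref{D} and
Solovay's theorem~\cite{So}, $\HGT+\ADC$ is consistent, relative to an
inaccessible cardinal, with the Lebesgue measurability of all standard sets of
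reals.

\section{Conclusion}

The usual axioms of nonstandard set theory combine a principle about standard
and nonstandard objects with a form of the Axiom of Choice. The two can be
separated: over $\BIT$, Standardization is the conjunction of $\axG$ and the
Prime Ideal Theorem.

The part that remains when choice is removed still has Transfer, Idealization
with arbitrary parameters, standard parts in all compact spaces, and Nelson's
reduction. It extends to external sets and to levels of standardness. It proves
no new theorem of $\ZF$, and every further axiom in its language would. When
a nonstandard argument in that language needs more, the extra statement it uses
is equivalent to a statement of ordinary set theory, which the five clauses of
Section~\ref{reduction} compute.

\end{document}
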